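\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Blow-up from small quasi-periodic data]{Finite Time Blow-up from Small Space Quasi-Periodic Data for Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the focusing Schr\"odinger equation on $\R^d$ with nonlinearity $|u|^{2p}u$, $p\ge2$, has \emph{arbitrarily small} smooth quasi-periodic data which blow up in finite time. This holds for every $d$ and \emph{every} choice of frequencies. The collapse comes from the modulational instability of a plane wave. In dimension one, small quasi-periodic data are therefore always global only in the integrable case.
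\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the Theorem}

We study the Cauchy problem for the focusing nonlinear Schr\"odinger equation (NLS) on $\R^d$,
\begin{equation}\label{nls}
i\partial_tu=-\Delta u-|u|^{2p}u,\qquad p\in\mathbb N,
\end{equation}
with data which are quasi-periodic in space. Fix $n>d$ and $\omega_1,\dots,\omega_d\in\R^n$. For $k\in\Z^n$ put $k\cdot\omega=(k\cdot\omega_1,\dots,k\cdot\omega_d)\in\R^d$. Our only assumption on the frequencies is
\begin{equation}\tag{D}
k\cdot\omega\ne0\quad\text{for all }k\ne0 .
\end{equation}
With $\T=\R/2\pi\Z$, we consider solutions of the form
\begin{equation}\tag{QP}
u(t,x)=U(t,x_1\omega_1+\dots+x_d\omega_d),\qquad U(t,\cdot)\in C^\infty(\T^n).
\end{equation}
Then \eqref{nls} reads
\begin{equation}\label{hull}
i\partial_tU=-\sum_{j=1}^d(\omega_j\cdot\nabla_\theta)^2U-|U|^{2p}U,\qquad\theta\in\T^n .
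\end{equation}
The linear flow is unitary on $H^s(\T^n)$, which is an algebra for $s>n/2$. So every $U_0\in C^\infty(\T^n)$ generates a unique maximal smooth solution on an interval $[0,T_*)$. It depends continuously on $U_0$ on compact time intervals. If $T_*<\infty$, then $\|U(t)\|_{L^\infty(\T^n)}$, which equals $\|u(t)\|_{L^\infty(\R^d)}$ by (D), is unbounded as $t\to T_*$. In that case we say that $U_0$ \emph{blows up}.

Equation \eqref{hull} has the standing waves $ae^{i(k_0\cdot\theta-Et)}$, $E=|k_0\cdot\omega|^2-|a|^{2p}$, among them the zero solution. We prove the following.

\begin{thm}
Let $p\ge2$ and $d\ge1$, and let $\omega$ satisfy {\rm (D)}. For all $a\in\mathbb C$, $k_0\in\Z^n$, $s\in\mathbb N$ and $\varepsilon>0$, there is a trigonometric polynomial $U_0$ which blows up and satisfies
\[
\|U_0-ae^{ik_0\cdot\theta}\|_{C^s(\T^n)}<\varepsilon .
\]
In particular, every neighborhood of $0$ in $C^\infty(\T^n)$ contains data which blow up. If $d=1$ and $p\ge3$, then $U_0$ can be chosen so that all data in a $C^\infty$ neighborhood of $U_0$ blow up.
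\end{thm}

For $d=p=1$, Kotani, Wang, Xu and Zhang \cite[Theorem 3]{KWXZ} proved that every datum in $C_b^\infty(\R)$ has a global solution. It is bounded on finite time intervals, and it is unique among classical solutions with $u,u_x$ bounded on such intervals. This gives a complete answer on the line.

\begin{cor}
Let $d=1$ and let $\omega$ satisfy {\rm (D)}. There is a neighborhood of $0$ in $C^\infty(\T^n)$ all of whose data give global solutions if and only if $p=1$.
\end{cor}

\begin{rem}
The contrast with periodic data is sharp. On a fixed circle, small $H^1$ data are global for every $p$, by conservation of mass and energy. The Theorem shows that this is lost as soon as a second, incommensurate frequency is allowed.

The Theorem does not cover the cubic equation in dimension $d\ge2$. Smallness is in $C^\infty$, and we make no claim about analytic norms. The datum $U_0$ is constructed as $e^{ik_0\cdot\theta}$ times a function of a single long wave $k\cdot\theta$. The last assertion of the Theorem supplies blow-up solutions in which all $n$ frequencies are present.
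\end{rem}

\subsection{Earlier work}
Damanik and Goldstein \cite{DG} proved global existence for KdV with small analytic quasi-periodic data and Diophantine frequencies. Their theorem was the motivation for the paper of W.-M.~Wang \cite{W}, who observed that its proof appears to depend on integrability. In \cite{W}, special small global solutions of \eqref{nls} are constructed for all $d$ and $p$, for frequencies in a Cantor set. This leaves open whether \emph{all} small data are global when the equation is not integrable. The frequencies of \cite{W} satisfy (D) with $n=2d$, so the Theorem gives a negative answer in $C^\infty$ for every $p\ge2$.

The local theory for quasi-periodic and bounded data is treated in \cite{O,DSS,DLX}. The recent global results \cite{FLLZ,Kl,KWXZ} concern the integrable case $d=p=1$.

Blow-up by the virial identity goes back to Glassey \cite{Gl}. Periodic blow-up solutions are known from the works of Kavian \cite{Ka} and of Ogawa and Tsutsumi \cite{OT1}. Rescaled, they have amplitude $a$ and frequency of size $a^p$. They are small in $C^s(\T^n)$ only if $|k\cdot\omega|\lesssim|k|^{-sp}$ for some large $k$. So they give nothing for Diophantine $\omega$ and large $s$.

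That the instability of a plane wave should end in collapse has been expected since the work of Bespalov and Talanov \cite{BT}. To our knowledge it had not been proved. The relevant semiclassical limit is an elliptic system. It has been justified for analytic data and short times, see G\'erard \cite{Ge} and Thomann \cite{Th}. That is not enough here, because the density has to grow by a large factor.

\subsection{Outline of the proof}
A small constant $a$ is small in every norm, and it is unstable under long waves. Since $n>d$, there are arbitrarily long waves $k\cdot\theta$, and $|k|$ is at most a power of the wavelength. For functions of $k\cdot\theta$, the problem becomes a semiclassical NLS on $\T$, with $\hbar=|k\cdot\omega|/a^p$. It then suffices to find blow-up solutions which start within an arbitrary power of $\hbar$ from the constant $1$.

The limit $\hbar=0$ is an elliptic equation in $(t,x)$. We solve it as a \emph{boundary value problem}: the density tends to $1$ as $t\to-\infty$, and is highly concentrated at $t=0$. Two-point problems for Euler equations with negative pressure are familiar from other subjects, see e.g.\ \cite{Ma}.

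The main difficulty is to find a true solution near this limit solution, since the linearized flow can amplify errors by $e^{c/\hbar}$. We do not prescribe the Cauchy data. Instead we construct a right inverse of the linearized operator, with norm polynomial in $1/\hbar$. Frequencies of order $1/\hbar$ can pass from stable to unstable, and they produce resonances. These are removed by a small excision in $\hbar$, using monotonicity of eigenvalues as in KAM theory, cf.\ \cite{BB}. This is the Main Lemma of sect.~2.

In sect.~3 we show, uniformly in $\hbar$, that a strong enough compression forces blow-up. For $p=2$ we use a weighted Gagliardo--Nirenberg inequality, following \cite{OT2}. For $p\ge3$ the virial weight is a projection under a slope constraint, averaged logarithmically over the constraint. These two devices appear in the recent work of Yang \cite{Y} on finite time blow-up for $H^1$ solutions of the cubic NLS on $\R^3$, and we claim no novelty for them. We need a version for mean values, where the weight has no a priori bound. We close the argument by the concavity method of Levine \cite{Le}. Sect.~4 assembles the proof.

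\section{Green's function estimates in $\hbar$}

Consider the semiclassical equation
\begin{equation}\label{sc}
i\hbar v_t+\hbar^2v_{xx}+|v|^{2p}v=0,\qquad x\in\T .
\end{equation}
We write $\eta=\hbar^2$, and $\av{\cdot}$ for the mean over a torus.

\subsection{The limit equation}
For $v=\sqrt\rho\,e^{i\phi/\hbar}$, the left side of \eqref{sc} equals
\begin{equation}\label{mad}
\Big[\frac{i\hbar}{2\rho}\big(\rho_t+2(\rho\phi_x)_x\big)-e\Big]v,\qquad
e=\phi_t+\phi_x^2-\rho^p-\eta\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}.
\end{equation}
We use Lagrangian coordinates. Let $\xi(t,y)$ be smooth, $2\pi$-periodic and \emph{odd} in $y$, with $\tau:=1+\xi_y>0$. Put
\begin{equation}\label{lag}
x=y+\xi(t,y),\qquad\rho=1/\tau,\qquad\phi_x=\xi_t/2 .
\end{equation}
Since $\phi_x$ is odd, $\phi$ is periodic. We fix the free function of $t$ in $\phi$ by requiring $e(t,0)=0$.

In these coordinates $\partial_x=\rho\partial_y$, and the time derivative at fixed $y$ is $\partial_t+2\phi_x\partial_x$. Hence $\rho_t+2(\rho\phi_x)_x=0$. The identity $2\rho\,\partial_x\big((\sqrt\rho)_{xx}/\sqrt\rho\big)=\partial_x\big(\rho(\log\rho)_{xx}\big)$ gives
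\begin{equation}\label{res}
2e_x=\xi_{tt}-\partial_y\big[N(\tau)+\eta\rho^2\rho_{yy}\big],\qquad N(\tau)=\frac{2p}{p+1}\,\tau^{-p-1}.
\end{equation}
Since $N'<0$, the equation $e=0$ is elliptic at $\eta=0$.

Fix a smooth, even, positive function $\rho^0$ on $\T$ with mean $1$. Define $\xi^0$ by requiring $y\mapsto y+\xi^0(y)$ to be the inverse of $x\mapsto\int_0^x\rho^0$. Let $[\tau_-,\tau_+]\ni1$ be the range of $1+\xi^0_y$, and put
\[
c_0=\min_{[\tau_-,\tau_+]}(-N'),\qquad\delta=\tfrac12\sqrt{c_0},\qquad\Omega=(-\infty,0]\times\T .
\]
Let $\cD$ be the space of smooth functions $f$ on $\Omega$ with $e^{-\delta t}\partial^\alpha f\in L^2(\Omega)$ for all $\alpha$. By Sobolev embedding, all derivatives of $f\in\cD$ are $O(e^{\delta t})$. The space $\cD$ is stable under differentiation, and under multiplication by smooth functions with bounded derivatives.

\begin{lem}\label{ell}
Let $c\ge c_0$ be smooth on $\Omega$, even in $y$, with all derivatives bounded. For odd $f\in\cD$, the problem
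\[
\zeta_{tt}+\partial_y(c\,\zeta_y)=f,\qquad\zeta(0,\cdot)=0,
\]
has a unique odd solution in $H^1(\Omega)$, and it belongs to $\cD$.
\end{lem}

\begin{proof}
Uniqueness follows on multiplying by $\zeta$. Put $\zeta=e^{\delta t}z$. The quadratic form of the equation for $z$ is $\iint z_t^2+cz_y^2-\delta^2z^2$. It is coercive on odd functions in $H^1_0$, since for them $\|z\|_{L^2}\le\|z_y\|_{L^2}$. The Lax--Milgram theorem gives $z$. Difference quotients in $y$, and then the equation, show that all its derivatives are in $L^2$.
\end{proof}

\begin{lem}\label{euler}
There is an odd $\xi_0\in\cD$ such that
\begin{equation}\label{lim}
\partial_t^2\xi_0=\partial_yN(\tau_0),\qquad\xi_0(0,\cdot)=\xi^0,\qquad\tau_-\le\tau_0:=1+\partial_y\xi_0\le\tau_+ .
\end{equation}
\end{lem}

\begin{proof}
Modify $N$ outside $[\tau_-,\tau_+]$ so that it is smooth on $\R$, with $-N'$ between two positive constants. Let $\Phi(r)=\int_0^r(N(1)-N(1+r'))\,dr'$. The functional $\iint\frac12\xi_t^2+\Phi(\xi_y)$ is strictly convex and coercive on odd $\xi\in H^1(\Omega)$ with trace $\xi^0$. Its minimizer $\xi_0$ solves the equation weakly; even test functions contribute zero by parity.

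By difference quotients, $r=\partial_y\xi_0$ belongs to $H^1(\Omega)$, has trace $\xi^0_y$, and solves
\[
r_{tt}+\partial_y\big(-N'(1+r)\,r_y\big)=0 .
\]
Testing with $(1+r-\tau_+)_+$ and $(\tau_--1-r)_+$ gives $\tau_-\le1+r\le\tau_+$. So the modification of $N$ plays no role. The De Giorgi--Nash and Schauder estimates up to the boundary \cite[Chaps.~6, 8]{GT} show that $r$ is smooth on $\Omega$, with bounded derivatives.

Finally, $\xi_0$ solves $\xi_{tt}+\partial_y(c\,\xi_y)=0$ with $c=-\int_0^1N'(1+\sigma r)\,d\sigma\ge c_0$. Apply Lemma~\ref{ell} to $\xi_0-\chi(t)\xi^0$, where $\chi$ is a cutoff with $\chi(0)=1$. This gives $\xi_0\in\cD$.
\end{proof}

Let $\rho_0(t,x)$ be the density attached to $\xi_0$ by \eqref{lag}, so that $\rho_0(0,\cdot)=\rho^0$. Its kinetic energy and its width are
\[
K_0(t)=\tfrac14\av{(\partial_t\xi_0)^2},\qquad D_0(t)=\min_{x_0\in\T}\av{\operatorname{dist}(\cdot,x_0)^2\rho_0(t,\cdot)}^{1/2}.
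\]
Multiplying \eqref{lim} by $\partial_t\xi_0$ and integrating from $-\infty$ gives
\begin{equation}\label{en0}
K_0-\frac{\av{\rho_0^{p+1}}}{p+1}=-\frac1{p+1},
\end{equation}
where the mean is taken in $x$. We can make $D_0(0)$ as small as we like by concentrating $\rho^0$ near $0$.

\begin{lem}\label{conc}
Let $p\ge2$ and $\Gamma>0$. If $D_0(0)$ is small enough, depending on $p$ and $\Gamma$, then:
\begin{itemize}
\item[(a)] $\int_{-1}^0K_0\,dt>\Gamma$, and $K_0(t_1)\le2$ for some $t_1\in[-2,-1]$;
\item[(b)] $D_0(t_*)>D_0(0)+\Gamma|t_*|$ for some $t_*\in[-1,0]$.
\end{itemize}
\end{lem}

\begin{proof}
Since $N$ is decreasing and $\av{\tau_0}=1$,
\[
\tfrac12\partial_t^2\av{\xi_0^2}=4K_0+\av{(1-\tau_0)(N(\tau_0)-N(1))}\ge4K_0 .
\]
As $|\xi^0|\le\pi$, two integrations give
\begin{equation}\label{tK}
\int_{-\infty}^0|t|\,K_0\,dt\le\frac{\pi^2}8<2 .
\end{equation}
This yields $t_1$.

Half of the mass lies within distance $\sqrt2D_0$ of a point. So H\"older's inequality and \eqref{en0} give
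\begin{equation}\label{KD}
K_0\ge c_pD_0^{-p}-1 .
\end{equation}
Moreover, $D_0$ is the minimum over $x_0$ of $\av{\operatorname{dist}(y+\xi_0,x_0)^2}^{1/2}$, with the mean taken in $y$. Hence $|D_0'|\le2\sqrt{K_0}$.

If $\int_{-1}^0K_0\le\Gamma$, then $D_0(t)\le D_0(0)+2\sqrt{\Gamma|t|}$ on $[-1,0]$. Since $p\ge2$, \eqref{KD} then gives a lower bound for $\int_{-1}^0K_0$ which tends to infinity as $D_0(0)\to0$. This proves (a). If (b) fails, then \eqref{KD} gives a lower bound for $\int_{-1}^0|t|K_0$ which tends to infinity as $D_0(0)\to0$. This contradicts \eqref{tK}.
\end{proof}

\subsection{Approximate solutions}
Fix $L\in\mathbb N$ and insert
\[
\xi=\xi_0+\eta\xi_1+\dots+\eta^L\xi_L
\]
in the right side of \eqref{res}. For $1\le j\le L$, the coefficient of $\eta^j$ has the form
\[
\partial_t^2\xi_j+\partial_y\big(-N'(\tau_0)\partial_y\xi_j\big)-f_j,
\]
where $f_j\in\cD$ is odd and is determined by $\xi_0,\dots,\xi_{j-1}$. By Lemma~\ref{ell} we can choose odd $\xi_j\in\cD$ so that all these coefficients vanish.

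From now on $\rho$, $\phi$ and $e$ are attached to this $\xi$, and $v_{\rm app}=\sqrt\rho\,e^{i\phi/\hbar}$. For small $\eta$ and every $j\ge0$ we have, uniformly on $\Omega$,
\begin{equation}\label{coef}
\rho\sim1,\qquad|\partial_y^j(\rho-1)|+|\partial_y^j\rho_t|\lesssim e^{\delta t},\qquad|\partial_\eta\rho|\lesssim1,\qquad|\partial_y^je|\lesssim\eta^{L+1}.
\end{equation}
Here and in the rest of this section, implicit constants may depend on $p$, $\rho^0$, $L$ and on orders of differentiation. They do not depend on $\hbar$ or $t$.

Write $v=v_{\rm app}(1+z)$ and regard $z$ as a function of $(t,y)$. By \eqref{mad}, equation \eqref{sc} becomes
\begin{equation}\label{zeq}
\cL z=e\,(1+z)-\rho^p\mathcal N(z),
\end{equation}
where
\[
\cL z=i\hbar z_t-\hbar^2Az+b\Re z,\qquad A=-\partial_y\rho^2\partial_y,\qqu b=2p\rho^p .
\]
The remainder $\mathcal N(z)=(|1+z|^{2p}-1)(1+z)-2p\Re z$ is a polynomial in $z,\bar z$ which vanishes to second order.

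\subsection{The estimate in $\hbar$}
For $j\in\Z$, let $H^j$ denote the Sobolev space on $\T$ with the semiclassical norm
\[
\|z\|_j^2=\sum_{l\in\Z}(1+\hbar^2l^2)^j|\hat z(l)|^2 .
\]
For a small parameter $h$, put $I=[-1/h,0]$ and $\cX^j=C(I;H^j)$. Below we always have $h\le\hbar\le2h$.

\begin{mainlem}
Let $s\ge1$ be odd. There is a number $C_s$, depending only on $s$, with the following property. For all sufficiently small $h$, there is $\hbar\in[h,h+O(h^2)]$ for which $\cL$ has a real-linear right inverse $G:\cX^s\to\cX^s$ with
\[
\|G\|\le h^{-C_s}.
\]
\end{mainlem}

The threshold for $h$ may depend on $p$, $\rho^0$, $s$ and $L$. It is essential that the exponent $C_s$ does not depend on $L$.

\subsection{Proof of the Main Lemma}
We treat high and low frequencies separately, and then patch. We use the real inner product $(z,z')=\Re\av{z\bar z'}$.

Put $\mu=1+\sup b$. Let $\Pi_0$ be the Fourier projection on $|l|\le c_1/\hbar$, where the constant $c_1$ satisfies $c_1^2\inf\rho^2\ge2\mu$. Define
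\[
\cH z=\hbar^2Az-b\Re z+\mu\Pi_0z,\qquad\cL'=i\hbar\partial_t-\cH,
\]
so that $\cL=\cL'+\mu\Pi_0$. Let $G'F$ be the solution of $\cL'z=F$ with $z(-1/h)=0$. This Cauchy problem is well posed. Indeed $\cL'$ is a bounded perturbation of $i\hbar\partial_t-\hbar^2A$. In the variables $(t,x,v_{\rm app}z)$, the latter is the Schr\"odinger operator $i\hbar\partial_t+\hbar^2\partial_x^2+\rho^p+e$.

\begin{lem}\label{high}
For every odd $j\in\Z$, we have $\|G'F\|_{\cX^j}\lesssim h^{-2}\|F\|_{\cX^j}$.
\end{lem}

\begin{proof}
The operator $\cH$ is symmetric. By the choice of $\mu$ and $c_1$, we have $(\cH z,z)\sim\|z\|_1^2$. Thus $\cH:H^1\to H^{-1}$ is an isomorphism, with uniform bounds. Commuting with $\hbar\partial_y$, and then using duality, the same is true of $\cH:H^{i+2}\to H^i$ for every $i\in\Z$. By \eqref{coef}, $\partial_t\cH:H^{i+2}\to H^i$ has norm $O(e^{\delta t})$.

Write $j=2q+1$ and $\mathcal B=-i\cH$. For smooth $F$, the function $z=G'F$ solves $\hbar z_t=\mathcal Bz-iF$. So $Z=\mathcal B^qz$ solves
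\[
\hbar Z_t=\mathcal BZ+\hbar(\partial_t\mathcal B^q)\mathcal B^{-q}Z-\mathcal B^q(iF).
\]
The operator $(\partial_t\mathcal B^q)\mathcal B^{-q}$ has norm $O(e^{\delta t})$ on $H^1$, and $(\cH Z,\mathcal BZ)=0$. Therefore
\[
\frac d{dt}(\cH Z,Z)\lesssim e^{\delta t}\|Z\|_1^2+\hbar^{-1}\|F\|_j\|Z\|_1 .
\]
Now $\|Z\|_1\sim\|z\|_j$, the function $e^{\delta t}$ is integrable, and $|I|=1/h$. Gronwall's lemma gives the claim.
\end{proof}

Let $\Pi_1$ be the Fourier projection on $|l|\le M:=h^{-2}$. For small $h$ we have $\Pi_1\Pi_0=\Pi_0$.

\begin{lem}\label{low}
There is an absolute constant $C_*$ with the following property. For small $h$, there are $\hbar\in[h,h+O(h^2)]$ and a real-linear map $G'':\Pi_1\cX^0\to\Pi_1\cX^0$ such that
\[
\Pi_1\cL G''F=F,\qquad\|G''\|\le h^{-C_*}.
\]
\end{lem}

\begin{proof}
Write $z=r+i\sigma/\hbar$ and $F=F_1+iF_2$, with real components. Put $A_1=\Pi_1A\Pi_1$ and $b_1=\Pi_1b\Pi_1$. The equation $\Pi_1\cL z=F$ is the system
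\begin{equation}\label{sys}
-\sigma_t+(b_1-\eta A_1)r=F_1,\qquad r_t-A_1\sigma=F_2/\hbar .
\end{equation}
Subtracting $\hbar^{-1}\int_{-1/h}^tF_2$ from $r$ reduces the problem to $F_2=0$. This multiplies the norm of the source by at most a fixed power of $1/h$.

Let $V$ be the space of real trigonometric polynomials of degree at most $M$ and mean zero. The operator $A_1$ kills constants. On $V$ it is comparable, as a quadratic form, to $-\partial_y^2$. We look for
\[
r\in H^1_0(I;V),\qquad\sigma=A_1^{-1}r_t+\sigma_0(t),
\]
with $\sigma_0$ independent of $y$. Then the second equation in \eqref{sys} holds. The mean of the first equation determines $\sigma_0$, with $\sigma_0(-1/h)=0$. Its $V$-component is the variational equation of the quadratic form $Q^+_\eta-\eta Q^-_\eta$ on $H^1_0(I;V)$, with source $F_1$, where
\[
Q^+_\eta(r)=\int_I(A_1^{-1}r_t,r_t)+(br,r)\,dt,\qquad Q^-_\eta(r)=\int_I(Ar,r)\,dt .
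\]
Both forms are positive, and $Q^-_\eta$ is compact relative to $Q^+_\eta$. Let $\nu_1(\eta)\ge\nu_2(\eta)\ge\dots>0$ be its relative eigenvalues. We vary $\eta$ in $[h^2,4h^2]$. The space $H^1_0(I;V)$ does not depend on $\eta$.

\emph{Monotonicity.} By \eqref{coef}, $|\partial_\eta\log\rho|\lesssim1$. So when $\eta$ changes to $\eta'$, the forms of $A$, $A_1^{-1}$ and $b$ change by factors between $e^{-C|\eta-\eta'|}$ and $e^{C|\eta-\eta'|}$. By the min-max principle, each $\log\nu_i$ is Lipschitz with constant $O(1)$. Hence, for small $h$,
\begin{equation}\label{mono}
\frac d{d\eta}\log\big(\eta\nu_i(\eta)\big)\ge\frac1\eta-O(1)\ge\frac1{8h^2}\quad\text{a.e.}
\end{equation}

\emph{Counting.} We have
\[
Q^-_\eta(r)\lesssim M^2\int_I\|r\|_0^2\,dt,\qquad Q^+_\eta(r)\gtrsim M^{-2}\int_I\|r_t\|_0^2\,dt .
\]
The Dirichlet eigenvalues of $-\partial_t^2$ on $H^1_0(I;V)$ are $(\pi hl)^2$, $l\ge1$, each with multiplicity $\dim V\le2M$. Therefore $\eta\nu_i(\eta)\lesssim M^4\lceil i/2M\rceil^{-2}$. So only $O(M^3)=O(h^{-6})$ indices $i$ can satisfy $\eta\nu_i(\eta)\ge1/2$ for some $\eta$.

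\emph{Excision.} By \eqref{mono}, for each such $i$ the set where $|1-\eta\nu_i(\eta)|<h^7$ has measure $O(h^9)$. The union of these sets has measure $O(h^3)$. Choose $\eta\in[h^2,h^2+O(h^3)]$ outside it. Then $\hbar\in[h,h+O(h^2)]$.

For this $\eta$, the operator which represents $Q^+_\eta-\eta Q^-_\eta$ in the inner product $Q^+_\eta$ has an inverse of norm at most $h^{-7}$. We obtain a solution with
\[
Q^+_\eta(r)^{1/2}\lesssim h^{-7}\|F_1\|_{L^2(I\times\T)} .
\]
This bounds $r$ and $r_t$ in $L^2(I\times\T)$, up to a factor $M$. It then bounds $\sigma$, and by \eqref{sys} also $\sigma_t$. So $r$ and $\sigma$ are bounded in $\cX^0$. Each of these steps loses a fixed power of $1/h$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Take $\hbar$ from Lemma~\ref{low}. For $F\in\cX^s$, define
\[
z_1=G'F,\qquad z_2=-G''(\mu\Pi_0z_1),\qquad R=(1-\Pi_1)\cL z_2,\qquad z_3=-G'R .
\]
Then
\[
\cL z_1=F+\mu\Pi_0z_1,\qquad\cL z_2=-\mu\Pi_0z_1+R,\qquad\cL z_3=-R-\mu\Pi_0G'R .
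\]
Adding these,
\begin{equation}\label{par}
\cL(z_1+z_2+z_3)=F-\mu\Pi_0G'R .
\end{equation}

We have $R=(1-\Pi_1)(-\hbar^2Az_2+b\Re z_2)$, and $\hbar M\sim h^{-1}$. So Lemmas~\ref{high} and~\ref{low} give
\[
\|z_2\|_{\cX^{s+2}}+\|R\|_{\cX^s}\lesssim h^{-C_*-s-4}\|F\|_{\cX^s},\qquad\|R\|_{\cX^0}\lesssim h^{-C_*-4}\|F\|_{\cX^s}.
\]
In particular $\|z_1+z_2+z_3\|_{\cX^s}\lesssim h^{-C_*-s-6}\|F\|_{\cX^s}$.

The function $R$ has only frequencies $|l|>M$, while $\Pi_0$ retains only $|l|\lesssim1/\hbar$. For odd $j>0$, Lemma~\ref{high} in $\cX^{-j}$ therefore gives
\[
\|\Pi_0G'R\|_{\cX^s}\lesssim\|G'R\|_{\cX^{-j}}\lesssim h^{-2}(\hbar M)^{-j}\|R\|_{\cX^0}\lesssim h^{j-C_*-6}\|F\|_{\cX^s}.
\]
Take $j\ge C_*+7$. For small $h$, the last term in \eqref{par} is then an operator in $F$ of norm at most $1/2$. A Neumann series gives $G$, with $C_s=C_*+s+7$.
\end{proof}

\section{Virial estimates}

In this section $\partial=\varpi\cdot\nabla_\theta$ on $\T^n$, where $n\ge1$ and $\varpi\in\R^n$ are arbitrary. We take $0<\hbar\le1$, and $U$ is a smooth solution of
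\begin{equation}\label{sch}
i\hbar U_t+\hbar^2\partial^2U+|U|^{2p}U=0 .
\end{equation}
This includes \eqref{sc}. Put
\[
\rho=|U|^2,\qquad J=\hbar\Im(\bar U\partial U),\qquad K=\hbar^2\av{|\partial U|^2},\qquad\mathcal E=K-\frac{\av{\rho^{p+1}}}{p+1}.
\]
The local conservation laws are
\begin{equation}\label{cons}
\rho_t=-2\partial J,\qquad J_t=-\tfrac12\partial S,\qquad S=4\hbar^2|\partial U|^2-\hbar^2\partial^2\rho-\frac{2p}{p+1}\rho^{p+1}.
\end{equation}
The quantities $\av\rho$, $\av J$ and $\mathcal E$ are conserved, and
\begin{equation}\label{meanS}
\av S=2p\,\mathcal E-(2p-4)K .
\end{equation}
All constants in this section are independent of $\hbar$, $n$ and $\varpi$.

\subsection{Quasi-periodic solutions, $p\ge3$}
Let $F$ be a smooth real function with $F_t=-2J$. By \eqref{cons}, the function
\[
g=2+\partial F-\rho
\]
does not depend on $t$. Thus $F$ is an approximate primitive of the density. Allowing the error $g$ avoids all small divisors.

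\begin{prop}\label{vir3}
Let $p\ge3$. There is $C_0=C_0(p)$ with the following property. Suppose that
\[
\mathcal E\le0,\qquad\tfrac12\le g\le2,\qquad\hbar|\partial g|\le1 .
\]
Suppose also that for some $t_1<t_2$ and $R>0$ we have $\|F(t_1)\|_{L^2},\|F(t_2)\|_{L^2}\le R$ and
\begin{equation}\label{crit}
\int_{t_1}^{t_2}K\,dt>C_0(t_2-t_1)+R\big(\sqrt{K(t_1)}+\sqrt{C_0}\big).
\end{equation}
Then $U$ does not extend to a smooth solution on $[t_1,\infty)$.
\end{prop}

\begin{proof}
Put $m=2+\partial F=\rho+g>0$. Norms are taken for the normalized measure. We use freely that $\av{\partial f}=0$ when $f$ is bounded, measurable, and uniformly Lipschitz on the orbits $x\mapsto\theta+x\varpi$.

\emph{Step 1. The projection.} Fix $t$ and $\kappa\ge4$. On the orbit of $\theta$, consider
\[
\Psi(x)=\int_0^xF(\theta+x'\varpi)\,dx'-\tfrac12(\kappa-2)x^2,\qquad\Psi''=m-\kappa .
\]
Let $\Psi^c$ be its least concave majorant, and put $\Lambda(\theta)=\Psi^c(0)-\Psi(0)\ge0$. Moving $\theta$ along the orbit translates $\Psi$ and adds an affine function. So $\Lambda(\theta+x\varpi)=(\Psi^c-\Psi)(x)$.

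On each component of $\{\Psi^c>\Psi\}$, the function $\Psi^c$ is affine. These components have bounded length, because $F$ is bounded and $\Psi'$ takes the same value at both endpoints. On the contact set $\{\Psi^c=\Psi\}$ we have $(\Psi^c)'=\Psi'$. Hence $(\Psi^c)'$ is Lipschitz, and $(\Psi^c)''=(m-\kappa)\mathbf 1_{\{\Lambda=0\}}$ a.e.

A point is a contact point exactly when $\Psi$ lies below its tangent there. By Taylor's formula this says $m^*\le\kappa$, where
\[
m^*=\sup_{r\in\R}m_r\ge m,\qquad m_r(\theta)=2\int_0^1(1-\sigma)\,m(\theta+\sigma r\varpi)\,d\sigma .
\]
So the bounded function $Y_\kappa=F+\partial\Lambda$ satisfies
\begin{equation}\label{dY}
\partial Y_\kappa=\kappa-2-(\kappa-m)\mathbf 1_{\{m^*\le\kappa\}}\le\kappa-2,
\end{equation}
with equality where $\Lambda>0$.

Let $Z$ be bounded and uniformly Lipschitz on orbits, with $\partial Z\le\kappa-2$. Then
\[
\av{(F-Y_\kappa)(Z-Y_\kappa)}=\av{\Lambda\,(\partial Z-\kappa+2)}\le0 .
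\]
Thus $Y_\kappa$ is the $L^2$ projection of $F$ on the convex set of such $Z$. In particular, it is a $1$-Lipschitz function of $F$ in $L^2$. Define
\begin{equation}\label{Hk}
H_\kappa=\max_Z\Big(\av{FZ}-\tfrac12\av{Z^2}\Big)=\tfrac12\av{Y_\kappa^2}+(\kappa-2)\av\Lambda .
\end{equation}
The maximum is attained at $Z=Y_\kappa$, and $H_\kappa\le\frac12\av{F^2}$. Using $Z=Y_\kappa(t)$ as a competitor at time $t'$ gives
\[
H_\kappa(t')\ge H_\kappa(t)+\av{(F(t')-F(t))\,Y_\kappa(t)}\qquad\text{for all }t,t'.
\]
Exchanging $t$ and $t'$ shows that $H_\kappa$ is $C^1$. Taking symmetric second differences, and using $F_{tt}=\partial S$, we obtain
\begin{equation}\label{dH}
H_\kappa'=-2\av{JY_\kappa},\qquad H_\kappa''\ge-\av{S\,\partial Y_\kappa}.
\end{equation}
The inequality holds in the sense of distributions.

We also need
\begin{equation}\label{mY}
\av{\rho Y_\kappa^2}\le\av{mY_\kappa^2}\le2\av{Y_\kappa^2}\le4H_\kappa .
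\end{equation}
For the middle inequality, write $m=2+\partial Y_\kappa-\partial^2\Lambda$ and note that $\av{Y_\kappa^2\partial Y_\kappa}=0$. Since $\partial\Lambda=0$ on the contact set and $\partial Y_\kappa=\kappa-2$ off it,
\[
-\av{Y_\kappa^2\,\partial^2\Lambda}=2(\kappa-2)\av{Y_\kappa\,\partial\Lambda}=-2(\kappa-2)^2\av\Lambda\le0 .
\]

\emph{Step 2. Averaging in $\kappa$.} Let $\lambda\ge16$ be a constant to be chosen. Put $\kappa_1=4e^\lambda$ and $d\nu=d\kappa/(\lambda\kappa^2)$ on $[4,\kappa_1]$. Define
\[
H=\int H_\kappa\,d\nu,\qquad w=\int(\kappa-m)\mathbf 1_{\{m^*\le\kappa\}}\,d\nu,\qquad\beta=2\int d\nu\le\frac1{32}.
\]
Since $\int\kappa\,d\nu=1$, we have $0\le w\le1$, and \eqref{dY} gives $\int\partial Y_\kappa\,d\nu=1-\beta-w$. By \eqref{dH},
\begin{equation}\label{H2}
H''\ge-(1-\beta)\av S+\av{wS}.
\end{equation}
By \eqref{dH}, \eqref{mY} and the Cauchy--Schwarz inequality, $|H_\kappa'|\le4\sqrt{KH_\kappa}$. Hence
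\begin{equation}\label{H1}
(H')^2\le8\beta KH\le\tfrac14KH,\qquad H\le\av{F^2}.
\end{equation}

\emph{Step 3. Regularity of $w$.} The function $m^*$ is Lipschitz on orbits. Differentiating the formula for $w$, we get a.e.
\begin{equation}\label{dw}
|\partial w|\le\frac{|\partial m|+\mathbf 1_{\{m^*>4\}}|\partial m^*|}{\lambda m^*}.
\end{equation}
Put $f=\sqrt m$, and let $\cM\psi=\sup_r\int_0^1|\psi(\theta+\sigma r\varpi)|\,d\sigma$. By the maximal ergodic theorem, $\cM$ is bounded on $L^2(\T^n)$ with an absolute constant. Clearly $|\partial m|\le2\sqrt{m^*}\,\cM(\partial f)$.

To bound $\partial m^*$, we argue in the spirit of \cite{Ki}. Since $m_r\to2$ as $|r|\to\infty$, the supremum is attained at some $r$ wherever $m^*>4$. At a point of differentiability, $\partial m^*=\partial m_r$. If $r=0$, this is $\partial m$. If $r\neq0$, then
\[
\partial m_r=\frac2r(\bar m-m),\qquad\bar m=\int_0^1m(\theta+\sigma r\varpi)\,d\sigma\le2m_{2r}\le2m^* .
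\]
Now $\sqrt{\bar m}$ is a value taken by $f$ on the segment from $\theta$ to $\theta+r\varpi$. So $|\sqrt{\bar m}-f|\le|r|\,\cM(\partial f)$. It follows that $|\partial m^*|\le5\sqrt{m^*}\,\cM(\partial f)$.

We also have $|\partial\rho|\le2\sqrt{m^*}\,|\partial U|$ and $|\partial f|\le|\partial U|+|\partial g|$. With \eqref{dw}, this gives
\[
\hbar^2\av{|\partial w|\,|\partial\rho|}\le\frac{14}\lambda\,\hbar^2\,\|\cM(\partial f)\|_{L^2}\|\partial U\|_{L^2}\le\frac C\lambda(K+1),
\]
with $C$ absolute. Fix $\lambda$ so that $C/\lambda\le1/2$.

Where $w\neq0$, we have $\rho\le\kappa_1$. Therefore
\[
\av{wS}\ge-\tfrac12(K+1)-2\kappa_1^{p+1}.
\]
By \eqref{meanS}, $-(1-\beta)\av S\ge\frac32K$. So \eqref{H2} becomes
\begin{equation}\label{H3}
H''\ge K-C_0,\qquad C_0=\tfrac12+2\kappa_1^{p+1}.
\end{equation}

\emph{Step 4. Concavity.} Suppose that $U$ is smooth on $[t_1,\infty)$. By \eqref{H1}, $H'(t_1)\ge-R\sqrt{K(t_1)}$. Then \eqref{H3} and \eqref{crit} give
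\[
H'(t_2)>R\sqrt{C_0}\ge\sqrt{C_0H(t_2)} .
\]
As long as $H'>\sqrt{C_0H}$, the inequalities \eqref{H1} and \eqref{H3} give
\[
H''\ge\frac{4(H')^2}H-C_0\ge\frac{3(H')^2}H .
\]
Hence $H'/H^3$ is nondecreasing. So is $(H')^2/H=(H'/H^3)^2H^5$, and the condition $H'>\sqrt{C_0H}$ persists for all $t\ge t_2$. Consequently $(H^{-2})'=-2H'/H^3$ stays below a negative constant. This is impossible, since $H^{-2}>0$.
\end{proof}

\subsection{Periodic solutions, $p=2$}
For a solution $v$ of \eqref{sc}, put
\[
D(t)=\min_{x_0}\av{\operatorname{dist}(\cdot,x_0)^2\rho(t,\cdot)}^{1/2}.
\]
We show that the width of a global solution can decrease only at a bounded speed.

\begin{prop}\label{vir2}
Let $p=2$. There is an absolute constant $C_1$ with the following property. If $v$ is a smooth solution of \eqref{sc} on $[t_1,\infty)$ with $\mathcal E\le0$ and $\av\rho\le2$, then
\[
D(t)\le D(t')+C_1(t'-t)+C_1\sqrt\hbar\qquad\text{for }t_1\le t\le t'.
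\]
\end{prop}

\begin{proof}
Fix an even $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta^2=1$. Put
\[
\ell=\hbar/100,\qquad\chi(x)=\ell^{-1}\zeta(x/\ell)^2,\qquad\varphi=\chi*\tfrac12\operatorname{dist}(\cdot,0)^2 .
\]
Then $\varphi\ge0$ and $\varphi''=1-2\pi\chi(\cdot-\pi)$ on $\T$. Let
\[
\Theta(t,x_0)=\av{\varphi(\cdot-x_0)\rho(t,\cdot)},\qquad V(t)=\min_{x_0}\Theta(t,x_0).
\]
Then $V\ge0$ and $|V-D^2/2|\le2\pi\ell$.

Fix $t$, and translate $x$ so that the minimum is attained at $x_0=-\pi$. By \eqref{cons} and \eqref{meanS},
\begin{equation}\label{Th}
\Theta_{tt}(t,-\pi)=4\mathcal E-\int\chi S\le\int\chi\Big(\frac43\rho^3-4\hbar^2|v_x|^2\Big)+\hbar^2\int\chi''\rho .
\end{equation}

We first bound the mass $m_0=\int_{-\ell}^\ell\rho$. We have $\partial_{x_0}^2\Theta=\av\rho-(\chi*\rho)(x_0+\pi)$. At a minimum, the symmetric second difference with step $4\ell$ is nonnegative. This gives
\[
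2\ell\,m_0\le\int_{-4\ell}^{4\ell}(4\ell-|x|)\,(\chi*\rho)\,dx\le16\ell^2\av\rho .
\]
So $m_0\le16\ell$.

With $\zeta_\ell=\zeta(\cdot/\ell)$, we have
\[
\sup|\zeta_\ell\rho|\le\int|(\zeta_\ell\rho)_x|\le\frac{Cm_0}\ell+2\sqrt{m_0}\Big(\int\zeta_\ell^2|v_x|^2\Big)^{1/2}.
\]
Since $\int\zeta_\ell^2\rho^3\le m_0\sup|\zeta_\ell\rho|^2$, it follows that
\[
\int\chi\rho^3\le\frac{Cm_0^3}{\ell^3}+8m_0^2\int\chi|v_x|^2 .
\]
Now $\frac{32}3m_0^2\le4\hbar^2$, and $\hbar^2\int|\chi''|\rho\le C\hbar^2m_0/\ell^3\le C$. So the right side of \eqref{Th} is at most an absolute constant $C_2$.

The function $V$ is locally Lipschitz. It lies below $\Theta(\cdot,-\pi)$ and touches it at $t$. Hence $V''\le C_2$ in the sense of distributions. For a.e.\ $t$ and all $r>0$, we obtain
\[
0\le V(t+r)\le V(t)+rV'(t)+\tfrac12C_2r^2 .
\]
Thus $V'\ge-\sqrt{2C_2V}$ a.e. So $\sqrt{2V}$ decreases at speed at most $\sqrt{C_2}$, and the claim follows.
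\end{proof}

\section{Nonlinear construction -- proof of the Theorem}

\subsection{Solutions near the limit solution}
We first use the Main Lemma to solve \eqref{zeq}.

\begin{prop}\label{shadow}
Fix $\rho^0$ as in sect.~2.1, and $s,Q\in\mathbb N$. For all sufficiently small $h$, there are $\hbar\in[h,h+O(h^2)]$ and a smooth solution $v$ of \eqref{sc} on $[-1/h,0]$ such that $v(-1/h)$ is a trigonometric polynomial and
\begin{equation}\label{small}
\|v(-1/h)-1\|_{C^s(\T)}\le h^Q .
\end{equation}
Moreover, as $h\to0$,
\begin{equation}\label{conv}
\sup_{-2\le t\le0}\Big(\big\||v(t)|^2-\rho_0(t)\big\|_{L^\infty}+\big|\hbar^2\av{|v_x(t)|^2}-K_0(t)\big|\Big)\to0 .
\end{equation}
\end{prop}

\begin{proof}
Fix an odd $s'\ge s+2$, and then an integer $L\ge C_{s'}+s'+Q+1$. This order of choices is possible because $C_{s'}$ does not depend on $L$. Take $\hbar$ and $G$ from the Main Lemma, and consider the map
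\[
z\mapsto G\big[e(1+z)-\rho^p\mathcal N(z)\big]
\]
on the ball $\|z\|_{\cX^{s'}}\le h^L$.

In the semiclassical norms, $\|zz'\|_{s'}\lesssim h^{-1/2}\|z\|_{s'}\|z'\|_{s'}$. By \eqref{coef}, $\|e\|_{\cX^{s'}}\lesssim h^{2L+2}$. So the image of the ball has norm $O(h^{2L-1/2-C_{s'}})$, and the Lipschitz constant is $O(h^{L-1/2-C_{s'}})$. For small $h$ the map is a contraction of the ball. Its fixed point gives a solution $v=v_{\rm app}(1+z)$ of \eqref{sc} in $C(I;H^{s'})$, with
\[
\|z(t)\|_{C^{s+1}}\lesssim h^{L-s'}\le h^{Q+1}.
\]

At $t=-1/h$, all derivatives of $\xi$ are $O(e^{-\delta/h})$. So $v_{\rm app}(-1/h)$ differs from a constant of modulus one by less than any power of $h$. After multiplying $v$ by a constant phase, \eqref{small} holds with strict inequality.

Since $\xi\to\xi_0$ with all derivatives, and
\[
\hbar v_x=v_{\rm app}\Big[\Big(i\phi_x+\frac{\hbar\rho_x}{2\rho}\Big)(1+z)+\hbar z_x\Big],
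\]
we obtain \eqref{conv}.

Finally, for fixed $h$, replace $v(-1/h)$ by a trigonometric polynomial which is sufficiently close to it in $H^{s'}$. By continuous dependence, the new solution exists on $I$ and satisfies the same conclusions. It is smooth by persistence of regularity.
\end{proof}

By \eqref{conv} and \eqref{en0}, these solutions satisfy
\begin{equation}\label{ME}
\av{|v|^2}\to1,\qquad\mathcal E\to-\frac1{p+1}\qquad(h\to0).
\end{equation}

\subsection{Blow-up of these solutions}
We now choose $\rho^0$, depending only on $p$, so that $v$ blows up for all small $h$.

\emph{The case $p=2$.} Choose $\rho^0$ by Lemma~\ref{conc}(b), with $\Gamma=C_1$. By \eqref{conv}, for small $h$,
\[
D(t_*)>D(0)+C_1|t_*|+C_1\sqrt\hbar .
\]
By \eqref{ME} and Proposition~\ref{vir2}, $v$ is not global.

\emph{The case $p\ge3$.} Choose $\rho^0$ by Lemma~\ref{conc}(a), with
\[
\Gamma=2C_0+20\big(2+\sqrt{C_0}\big).
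\]
Take $t_1$ from that lemma, $t_2=0$ and $R=20$. Let $\bar\rho=\av{|v|^2}$. Let $F(t_1)$ be the primitive of $|v(t_1)|^2-\bar\rho$ with mean zero, and define $F$ at other times by $F_t=-2J$. Then $g=2-\bar\rho$.

For small $h$ we have $\frac12<\bar\rho<\frac32$, $\mathcal E<0$ and $K(t_1)<3$. On $[t_1,0]$,
\[
|F-\av F|\le2\pi\bar\rho<10,\qquad|\av F|\le4|\av J|\le4\sqrt{\bar\rho K(t_1)}<9 .
\]
By \eqref{conv}, condition \eqref{crit} holds for small $h$. So all the hypotheses of Proposition~\ref{vir3} hold, \emph{with strict inequalities}. Hence $v$ is not global.

\subsection{Proof of the Theorem}
Equation \eqref{hull} is invariant under constant phases, and under the Galilean transformation
\[
U\mapsto e^{i(k_0\cdot\theta-|k_0\cdot\omega|^2t)}\,U\Big(t,\theta-2t\sum_j(k_0\cdot\omega_j)\omega_j\Big).
\]
So we may assume $k_0=0$ and $a\ge0$. The case $a=0$ follows from the case of small $a>0$. Fix $a>0$ and $s$.

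Since $n\ge d+1$, the pigeonhole principle gives, for every $q\in\mathbb N$, a vector $k\ne0$ with $|k|_\infty\le q$ and $|k\cdot\omega|\lesssim q^{1-n/d}\le q^{-1/d}$. By (D), $k\cdot\omega\neq0$. Thus there are $k\in\Z^n$ for which $h:=|k\cdot\omega|/a^p$ is positive and arbitrarily small, and
\begin{equation}\label{dir}
|k|\lesssim h^{-d}.
\end{equation}

For such an $h$, take $\hbar$ and $v$ from Proposition~\ref{shadow}, with $Q=ds+1$ and with $\rho^0$ as in sect.~4.2. Put
\[
a_1=a\,(h/\hbar)^{1/p}=a+O(h),\qquad U(t,\theta)=a_1\,v\big(a_1^{2p}\hbar\,t-1/h,\ k\cdot\theta\big).
\]
Since $|k\cdot\omega|=a_1^p\hbar$, the function $U$ solves \eqref{hull}. By sect.~4.2, it blows up in finite time. Its datum $U_0$ is a trigonometric polynomial. By \eqref{small} and \eqref{dir},
\[
\|U_0-a\|_{C^s(\T^n)}\lesssim h+|k|^sh^Q\lesssim h .
\]
This is less than $\varepsilon$ for small $h$, which proves the first assertion.

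Now let $d=1$ and $p\ge3$, and keep $h$ fixed. The same rescaling of amplitude and time turns \eqref{hull} into \eqref{sch}, with $\varpi=\omega_1/(k\cdot\omega_1)$. On functions of $x=k\cdot\theta$, the operator $\partial$ is $\partial_x$, and the mean over $\T^n$ is the mean over $\T$. So the rescaled $U$, together with the function $F(t,k\cdot\theta)$ of sect.~4.2, satisfies the hypotheses of Proposition~\ref{vir3} with strict inequalities.

Let $\tilde U_0$ be close to $U_0$ in $C^\infty(\T^n)$. By continuous dependence, its rescaled solution exists up to time $0$ and is close to the rescaled $U$. Let $\tilde J$ be its current, and define
\[
\tilde F(t)=F(t_1,k\cdot\theta)-2\int_{t_1}^t\tilde J\,dt' .
\]
Then the hypotheses of Proposition~\ref{vir3} still hold. Hence $\tilde U_0$ blows up. This completes the proof. \qed

\end{document}
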